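\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mcorol}[mainthm]{Corollary}
\newtheorem{mquestion}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{terminology}[thm]{Terminology}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Diff}{\mathrm{Diff}}

\title[Cycles of higher coindex leading to robust cycles]{Cycles of higher coindex leading to robust heterodimensional cycles in the $C^r$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

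\begin{document}

\begin{abstract}
We study $C^r$ perturbations, $1\leqslant r\leqslant\infty$, of diffeomorphisms with a heterodimensional cycle of arbitrary coindex. We prove that they yield $C^1$ robust heterodimensional cycles whenever one connection of the cycle can be isolated from the other. The same holds, with no hypothesis on the global dynamics, under a dissipativity condition on the two saddles. In contrast with coindex one, such a result cannot be local: in every coindex $k\geqslant 2$ there is an open class of cycles near which no $C^2$ perturbation has a robust cycle. For generic partially hyperbolic cycles of coindex two, we determine exactly when cycles of coindex one appear locally.
\end{abstract}

\maketitle

\section{Introduction}

Two hyperbolic basic sets form a \emph{heterodimensional cycle} if their $u$-indices (dimensions of the unstable bundles) differ and the unstable set of each one meets the stable set of the other. The difference of the indices is the \emph{coindex}. The cycle is \emph{$C^1$ robust} if the continuations of the two sets form a cycle for all $C^1$ nearby diffeomorphisms. Palis \cite{Pal} conjectured that, away from hyperbolicity, homoclinic tangencies and heterodimensional cycles are dense, and Bonatti \cite{Bon} proposed that they can be taken robust. A cycle between two periodic orbits is never robust, so the two conjectures are separated by the following problem, which is the heterodimensional part of \cite[Question 1]{BDP}.

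\begin{mquestion}\label{q.main}
Is a diffeomorphism with a heterodimensional cycle associated to saddles a $C^r$ limit of diffeomorphisms with robust heterodimensional cycles?
\end{mquestion}

For tangencies and $r\geqslant 2$, the analogous question has a positive answer by \cite{New,PV,Rom}. The passage from tangencies to robust heterodimensional cycles is studied in \cite{BDP,LLST}. In coindex one, Question~\ref{q.main} was answered by Bonatti and D\'iaz for $r=1$ and by Li and Turaev in general.

\begin{thm}[{\cite{BD}, \cite[Theorem A]{LT}}]\label{t.LT}
Let $1\leqslant r\leqslant\infty$. Every $C^r$ diffeomorphism with a cycle of coindex one associated to saddles is a $C^r$ limit of diffeomorphisms with $C^1$ robust heterodimensional cycles.
\end{thm}

The case of higher coindex is singled out as open in \cite{BDP}. The closest result is due to Barrientos, D\'iaz, Ki, Lizana, and P\'erez \cite{BDKLP}. They consider partially hyperbolic cycles of coindex two that are \emph{non-escaping}, which requires heteroclinic orbits inside the strong invariant manifolds of both saddles. They obtain robust cycles of coindices one and two by $C^1$ perturbations, and leave higher regularity aside.

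All these constructions take place near finitely many heteroclinic orbits. We show that, for $r\geqslant2$ and higher coindex, a neighbourhood of the orbits defining the cycle is in general not enough. We then answer Question~\ref{q.main} affirmatively, in every coindex and every regularity, for two broad classes of cycles. The new tool is the global geometry of the manifold of heteroclinic points.

\subsection{Robust cycles arising from cycles of any coindex}

Let $M$ be a closed manifold and let $f\in\Diff^r(M)$ have a cycle associated to saddles $P$ and $Q$ of $u$-indices $u$ and $u+k$. We write $\dim M=s+k+u$, and denote the contracting multipliers of $P$ and the expanding multipliers of $Q$ by
\[
1>|\lambda_1|\geqslant\dots\geqslant|\lambda_{s+k}|,\qquad
1<|\gamma_1|\leqslant\dots\leqslant|\gamma_{k+u}|.
\]
Let $\gamma_P$ be the largest modulus of a multiplier of $P$, and $\lambda_Q$ the smallest modulus of a multiplier of $Q$. Invariant manifolds of a saddle are those of its orbit $\cO(\cdot)$.

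\begin{mainthm}\label{t.A}
Let $f\in\Diff^r(M)$, $1\leqslant r\leqslant\infty$, have a cycle of any coindex associated to $P$ and $Q$ as above. Suppose that some locally maximal compact invariant set $\Theta$ meets $W^u(Q)\cap W^s(P)$ and that
\begin{enumerate}
\item[(P)] either $W^u(P)\cap\Theta=\cO(P)$ or $|\lambda_1|\,\gamma_P<1$, and
\item[(Q)] either $W^s(Q)\cap\Theta=\cO(Q)$ or $|\gamma_1|\,\lambda_Q>1$.
\end{enumerate}
Then there are diffeomorphisms arbitrarily $C^r$ close to $f$ with $C^1$ robust heterodimensional cycles.
\end{mainthm}

Nothing is assumed about domination, the position of the strong manifolds, or the presence of horseshoes.

\begin{remark}[Settings of Theorem~\ref{t.A}]
\

\noindent(1) Taking $\Theta=M$, the theorem applies to \emph{every} cycle with $|\lambda_1|\gamma_P<1<|\gamma_1|\lambda_Q$, whatever the rest of the dynamics.

\noindent(2) It applies with no condition on the multipliers when $Q$ is joined to $P$ inside a normally hyperbolic invariant submanifold $\Theta$ in which $P$ is a sink and $Q$ is a source. This is the usual situation for skew products over a horseshoe and their perturbations.

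\noindent(3) It also applies to cycles created from hyperbolic systems. Let $\cO(P)$ and $\cO(Q)$ be basic pieces of an Axiom A diffeomorphism without cycles, with $W^u(Q)\cap W^s(P)\ne\emptyset$. Let $\Theta$ be the set of points lying on arbitrarily fine pseudo-orbits from $Q$ to $P$. Every cycle between $P$ and $Q$ created by a deformation supported away from $\Theta$ satisfies the hypotheses.
\end{remark}

We do not know whether (P) and (Q) can be removed, so Question~\ref{q.main} remains open in full generality. These conditions are used only in Lemma~\ref{l.escape}, where they replace a $C^r$ connecting lemma. Also, the robust cycles we obtain come from cycles of coindex one, and we do not claim that they contain the continuations of $P$ and $Q$.

\subsection{Local bifurcations}

Choose $t\in W^u(Q)\cap W^s(P)$ and $Z\in W^u(P)\cap W^s(Q)$. Following \cite{BDKLP}, we call
\[
\cC=\cO(P)\cup\cO(Q)\cup\cO(t)\cup\cO(Z)
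\]
a \emph{contour}. A cycle is \emph{contained in} a set $U$ if $U$ contains both basic sets and a connecting orbit in each direction. Nonreal multipliers can produce new cycles locally.

\begin{mainthm}\label{t.B}
Let $f\in\Diff^r(M)$, $1\leqslant r\leqslant\infty$, have a cycle of coindex $k\geqslant2$ with contour $\cC$. Suppose that $\lambda_1$ is nonreal and that either $k=2$ or $|\gamma_{k-1}|<|\gamma_k|$. Then, for every neighbourhood $U$ of $\cC$, there are diffeomorphisms arbitrarily $C^r$ close to $f$ with a cycle of coindex one contained in $U$ and associated to the continuation of $P$. In particular, $f$ is a $C^r$ limit of diffeomorphisms with $C^1$ robust heterodimensional cycles.
\end{mainthm}

There is a symmetric statement for $f^{-1}$. For real multipliers the situation is the opposite one. Below, $W^{ss}(P)$ and $W^{uu}(Q)$ are the strong manifolds of codimension one in $W^s(P)$ and $W^u(Q)$.

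\begin{mainthm}\label{t.C}
Let $f\in\Diff^2(M)$ have a cycle of coindex $k\geqslant2$ whose contour satisfies:
\begin{enumerate}
\item there is a dominated splitting $T_\cC M=E_0\oplus E_1\oplus\dots\oplus E_k\oplus E_{k+1}$ with bundles of dimensions $s,1,\dots,1,u$;
\item $t\notin W^{ss}(P)\cup W^{uu}(Q)$.
\end{enumerate}
Then there are a neighbourhood $U$ of $\cC$ and a $C^2$ neighbourhood $\mathscr U$ of $f$ such that, for $g\in\mathscr U$, any heterodimensional cycle of $g$ contained in $U$ is associated to the two periodic orbits $\cO(P_g)$ and $\cO(Q_g)$. In particular, $U$ contains no cycle of coindex one and no robust cycle.
\end{mainthm}

Conditions (1) and (2) are open. They are also dense among the contours for which
\[
|\lambda_1|>\dots>|\lambda_{k+1}|\quad\text{and}\quad|\gamma_1|<\dots<|\gamma_{k+1}|,
\]
since they then amount to general position of the strong invariant flags along $\cO(t)$ and $\cO(Z)$. That orbits may escape from a cycle of higher coindex is pointed out heuristically in \cite{BDKLP}. Theorem~\ref{t.C} turns this into an obstruction, although the unfolding does create saddles of all intermediate indices (Remark~\ref{r.indices}). It gives an open class of exceptions to the local version of the expectation, expressed in \cite{LT}, that bifurcations of sufficiently large effective dimension create cycles of coindex one. Theorems~\ref{t.A} and~\ref{t.C} can apply to the same cycle. In that case robust cycles do appear, but never inside $U$.

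Theorems~\ref{t.B} and~\ref{t.C} settle the local problem in coindex two.

\begin{mcorol}
Let $2\leqslant r\leqslant\infty$ and consider a generic contour of coindex two with $|\lambda_3|<|\lambda_2|$ and $|\gamma_2|<|\gamma_3|$. Arbitrarily small $C^r$ perturbations create cycles of coindex one in every neighbourhood of the contour if and only if $\lambda_1$ or $\gamma_1$ is nonreal.
\end{mcorol}

\subsection{Strategy}

The set $H=W^u(Q)\cap W^s(P)$ is generically a $k$-dimensional manifold. In linearising coordinates it is \emph{properly} embedded in $W^s(P)\times W^u(Q)$, however complicated its closure in $M$ may be. We show that suitable return maps of the unfolding converge to a correspondence on curves or surfaces in $H$. Following one of these as far as it goes, we find a zero of the leading stable coordinate, a fold, or an escape to infinity along strong directions. Each alternative yields a cycle of coindex one.

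Several ingredients come from earlier work. Choosing return times by arithmetic properties of the multipliers, and reducing to central maps, is the method of \cite{BD,LT}. Rescalings to planar quadratic maps appear in \cite{Tat,GST}. Lemma~\ref{l.planar} is a planar analogue of the mechanism in \cite{LLST}. Lemma~\ref{l.escape} uses Newton interpolation as in \cite{KH}, together with a count of the time spent near a saddle in the spirit of \cite{Man}.

\begin{terminology}
Outside Section~\ref{s.obstruction}, a \emph{perturbation} of a $C^\infty$ diffeomorphism is one that can be taken arbitrarily $C^\infty$ close to it. We write the proofs for fixed points $P$ and $Q$. For periodic points one uses the first return map near each saddle, and the only change is that times are weighted by the periods in Lemma~\ref{l.escape}.
\end{terminology}

\subsection*{Organisation}
Section~\ref{s.manifold} introduces the heteroclinic manifold. Section~\ref{s.returns} describes the limit return maps and shows how their cycles give cycles of diffeomorphisms. Theorems~\ref{t.B}, \ref{t.A}, and~\ref{t.C} are proved in Sections~\ref{s.local}, \ref{s.global}, and~\ref{s.obstruction}, respectively.

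\section{The heteroclinic manifold}\label{s.manifold}

\subsection{Generic conditions}

From now on $k\geqslant2$. After an arbitrarily small $C^r$ change preserving the cycle, we may assume that $f$ is $C^\infty$ and that $f$ and $f^{-1}$ satisfy the three conditions below.

\smallskip
\noindent\textbf{(G1)} There are $C^\infty$ charts $(x,v)\in\R^{s+k}\times\R^u$ at $P$ and $(y,\omega)\in\R^{k+u}\times\R^s$ at $Q$ in which
\[
f(x,v)=(Ax,A_+v),\qquad f(y,\omega)=(By,B_-\omega).
\]
These matrices are block diagonal. Each block is a real number or a conformal $2\times2$ matrix whose argument is an irrational multiple of $\pi$. Different blocks of the same saddle have different moduli.
\smallskip

This follows from Sternberg's theorem \cite{Ste}. We order the blocks of $A$ by decreasing modulus and those of $B$ by increasing modulus. The \emph{leading coordinates} $z\in\R^{d_P}$ and $w\in\R^{d_Q}$, where $d_P,d_Q\in\{1,2\}$, are the components of $x$ and $y$ in the first block. Write $y=(y_c,y_+)\in\R^k\times\R^u$. Put $e=2$ if $\gamma_{k-1}$ and $\gamma_k$ are conjugate, and $e=1$ otherwise. Let $\Pi$ be the projection of $\R^k$ onto its last $e$ coordinates.

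Write $B=DO$, where $O$ is orthogonal and $D=\mathrm{diag}(D_c,D_+)$ is the diagonal matrix of moduli. Denote by $R_\beta$ the rotation of the $z$-plane by the angle $\beta$. Denote by $R_\alpha$ the rotation of the plane $\mathrm{Im}\,\Pi$ by $\alpha$, extended by the identity. If $d_P=1$ we set $R_\beta=\mathrm{id}$, and if $e=1$ we set $R_\alpha=\mathrm{id}$.

\smallskip
\noindent\textbf{(G2)} For all $c>0$, $\alpha$, $\beta$ there are even integers $n_i,m_i\to+\infty$ with
\[
|\lambda_1|^{n_i}|\gamma_k|^{m_i}\to c,\qquad
|\lambda_1|^{-n_i}A^{n_i}x\to(R_\beta z,0),\qquad O^{m_i}\to R_\alpha .
\]

By Kronecker's theorem, this holds when the moduli and arguments of the multipliers avoid countably many hypersurfaces.

Fix points $Z^-$ and $Z^+$ of $\cO(Z)$ in the local unstable manifold of $P$ and the local stable manifold of $Q$. Let $(\bar x,\bar v)\mapsto(\bar y,\bar\omega)$ be the iterate of $f$ taking $Z^-$ to $Z^+$. Generically $\partial\bar y_+/\partial\bar v$ is invertible, so this map can be written as
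\[
\bar v=V(\bar x,\bar y_+),\qquad\bar\omega=W(\bar x,\bar y_+),\qquad\bar y_c=G(\bar x,\bar y_+),
\]
with $G(0,0)=0$. Let $G_x$ and $G_y$ be the partial derivatives of $G$ at the origin.

\smallskip
\noindent\textbf{(G3)} The transition has the form above, and the linear map $\Lambda\colon\R^{d_P}\to\mathrm{Im}\,\Pi$ given by $\Lambda z=\Pi G_x(z,0)$ has maximal rank.
\smallskip

Perturbations supported away from the closure of $\cO(Z)$ do not affect these conditions.

\subsection{Coordinates and local perturbations}

Using the dynamics, extend $x$ to a global coordinate on $W^s(P)$ conjugating $f$ to $A$. Extend $y$ to $W^u(Q)$ in the same way. We give $H=W^u(Q)\cap W^s(P)$ the topology for which
\[
(x,y)\colon H\to\R^{s+k}\times\R^{k+u}
\]
is an embedding. \emph{Its image is closed}, being the set where two continuous maps into $M$ coincide.

Both charts can be transported along the orbit of any $t\in H$ to a neighbourhood of $t$ in $M$. There, $\{v=0\}$ and $\{\omega=0\}$ are discs of $W^s(P)$ and $W^u(Q)$. If they are transverse, we call $t$ \emph{transverse}, and then $H$ is a $k$-manifold near $t$. Any given $t$ can be made transverse by a perturbation that keeps $x(t)$ and $y(t)$.

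\begin{lem}\label{l.pert}
Let $t\in H$ be transverse. Every $C^\infty$ small change of the map $(x,y)|_H$, supported sufficiently near $t$, is realised by a perturbation of $f$ supported in a small ball about any chosen point of $\cO(t)$. Given a compact subset of $H$ disjoint from $\cO(t)$, the ball can be chosen disjoint from its orbit.
\end{lem}

\begin{proof}
We may take the chosen point to be $t$. Replace $f$ by $\varphi\circ f$, where $\varphi$ is close to the identity and supported in a small ball about $t$. The forward iterates of $\{v=0\}$ and the backward iterates of $\{\omega=0\}$ avoid this ball.

If $\varphi$ preserves $\{\omega=0\}$, the pair $(x,y)$ becomes $(x,y\circ\varphi^{-1})$. If $\varphi$ preserves $\{v=0\}$, the new heteroclinic manifold is locally $\varphi(H)$, and the pair becomes $(x\circ\varphi,y)$ after this identification. Since $x|_H$ and $y|_H$ are embeddings near $t$, two such steps realise any small change. The last assertion holds because the orbit of a compact subset of $H$, together with $P$ and $Q$, is compact.
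\end{proof}

\section{Return maps and their limits}\label{s.returns}

\subsection{The limit correspondence}

Let $f_\mu$, $\mu\in\R^k$, be obtained by composing $f$ with a map that is supported in a small ball about $Z^+$ and translates $y_c$ by $\mu$ near $Z^+$. As $m\to\infty$,
\[
|\gamma_k|^{-m}D_c^m\to\Pi,\qquad|\gamma_k|^mD_+^{-m}\to\Pi',
\]
where $\Pi'=0$ unless $\gamma_k$ and $\gamma_{k+1}$ are conjugate. In particular, $\Pi'=0$ if $e=2$. Define the linear maps
\begin{equation}\label{e.YK}
Y(y)=y_c-\Pi G_y\Pi'y_+,\qquad K=c\,R_\alpha\Lambda R_\beta\quad(c>0).
\end{equation}
We call these maps $K$ \emph{admissible}. The space $\EE=\mathrm{Im}\,K\subset\mathrm{Im}\,\Pi$ has dimension $\min\{d_P,e\}$.

Take transverse points $t,t'\in H$, and points $p,p'\in M$ near them. Suppose the ball about $Z^+$ avoids $\cO(t)$ and $\cO(t')$. The $f_\mu$-orbit of $p$ reaches $p'$ after passing near $P$, along $\cO(Z)$, and near $Q$ provided that, for some large $n$ and $m$,
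\begin{equation}\label{e.return}
v(p)=A_+^{-n}V(\bar x,\bar y_+),\quad
\omega(p')=B_-^mW(\bar x,\bar y_+),\quad
\bar y_c=\mu+G(\bar x,\bar y_+),
\end{equation}
where $\bar x=A^nx(p)$ and $\bar y=B^{-m}y(p')$.

Fix an admissible $K$, a vector $\nu\in\R^k$, and $a\in\mathbb Z$. With the sequences of (G2), take
\[
n=n_i+2a,\qquad m=m_i,\qquad\mu=\mu_i=D_c^{-m_i}R_\alpha^{-1}\nu\longrightarrow0.
\]
Multiply the third equation of \eqref{e.return} by $R_\alpha D_c^m$. This matrix has norm $|\gamma_k|^m$, while $\bar x$ and $\bar y_+$ are $O(|\gamma_k|^{-m})$. Hence the nonlinear terms of $G$ disappear in the limit, and the equations converge in $C^1$ to
\begin{equation}\label{e.limit}
v(p)=0,\qquad\omega(p')=0,\qquad Y(p')=\nu+K\tau^az(p),\qquad\text{where }\tau=\lambda_1^2 .
\end{equation}
The convergence is uniform for bounded $\nu$. We use $a\neq0$ only when $d_P=1$.

Setting $\bar x=0$ instead, we see that $W^u(P)$ contains discs converging to $\{\omega=0,\ Y=\nu\}$. Taking also $m=m_i-b$, it contains discs converging to $\{\omega=0,\ Y(B^by)=\nu\}$. We use $b\ne0$ only when $k=e=2$. In that case $Y=w\in\mathbb C$, and the last equation reads $Y=\gamma_1^{-b}\nu$.

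\begin{defi}
Fix $K$ and $\nu$, and put $\PP=\nu+\EE$. A \emph{vertex} is a transverse point $t\in H$ such that $Y(t)\in\PP$ and $Y|_H$ is a local diffeomorphism at $t$.

There is an \emph{arrow} $t\to t'$ of \emph{shift} $a$ between two vertices if $Y(t')=\nu+K\tau^az(t)$. It defines a germ
\[
F=\nu+K\tau^a\,z\circ(Y|_H)^{-1}\colon(\PP,Y(t))\to(\PP,Y(t')).
\]
There is an arrow $P\to t'$ if $Y(t')=\zeta(\nu)$. Here $\zeta(\nu)=\nu$, or $\zeta(\nu)=\gamma_1^{-b}\nu$ for some $b$ when $k=e=\dim\EE=2$.

A closed path of arrows is \emph{hyperbolic of index $j$} if the derivative of the composition of its germs has $j$ eigenvalues outside the unit circle and none on it. A \emph{source} is an arrow $S\to S$ of index $\dim\EE$. A \emph{connection} from one closed path to another is a left-infinite path that is backward asymptotic to the first, with the same shifts, and ends at a vertex of the second.
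\end{defi}

\subsection{From the limit to the diffeomorphism}

\begin{prop}\label{p.transfer}
Let $S$ be a source. Assume that distinct vertices among those below lie on distinct orbits, and that one of the following holds.
\begin{enumerate}
\item[(a)] There are arrows $P\to t_1\to S$ with $t_1\neq S$.
\item[(b)] There are a hyperbolic closed path $R$ of index $j<\dim\EE$, a connection from $S$ to $R$ whose germs are local diffeomorphisms, and a connection from $R$ to $S$. The last arrow $t_1\to S$ of the latter starts at a vertex that occurs nowhere else in these paths.
\item[(c)] There is an arrow $P\to S$, and the map $\nu\mapsto Y(S(\nu))-\zeta(\nu)$ from $\PP$ to $\EE$ has invertible derivative. Here $S(\nu)$ is the continuation of $S$.
\end{enumerate}
Then a perturbation of $f$ has a cycle between a saddle $S'$ of $u$-index $u+\dim\EE$ and a second saddle. The second saddle is $P$ in cases (a) and (c), and has $u$-index $u+j$ in case (b).

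The $\dim\EE$ weakest expanding multipliers of $S'$ are arbitrarily close to the eigenvalues of $DF$ at $S$. The cycle is contained in any given neighbourhood of the closure of the union of $\cO(Z)$ and the orbits of the vertices.
\end{prop}

\begin{proof}
In cases (a) and (b), Lemma~\ref{l.pert} lets us change $dz$ at $t_1$ so that the germ of $t_1\to S$ is a local diffeomorphism. Put $g_i=f_{\mu_i}$.

\smallskip
\noindent\emph{Invariant manifolds.} Near each vertex use the coordinates $(\xi,v)$, where $\xi=(\omega,Y)$, and identify $\PP$ with $\{\omega=0\}\times\PP$. By \eqref{e.limit} and the implicit function theorem, the return of $g_i$ along an arrow has the cross form
\[
(\xi',v)=\Phi_i(\xi,v'),\qquad\Phi_i\to(\widehat F(\xi),0)\ \text{ in }C^1,
\]
on a fixed domain. Here $\widehat F(\xi)=(0,\nu+K\tau^az(\xi,0))$. This map takes values in $\PP$ and restricts to $F$ on $\PP$. Thus, along a closed path, the eigenvalues for $\widehat F$ are those for $F$ together with zeros.

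Along a hyperbolic closed path, solve for the expanding components of $\xi$ in terms of those of $\xi'$. In adapted norms the cross maps become uniform contractions. The graph transform for cross maps (see \cite[Chapter 4]{SSTC}) then gives a hyperbolic periodic orbit of $g_i$. Of its multipliers, $u$ tend to infinity and the others tend to those for $\widehat F$. Its local invariant manifolds depend continuously on $\nu$ and converge in $C^1$ to
\[
W^s_{\mathrm{loc}}(\widehat F)\times\{0\}\qquad\text{and}\qquad W^u_{\mathrm{loc}}(\widehat F)\times\{v\text{-disc}\}.
\]
Call these orbits $S_i$ and $R_i$.

Discs can be followed along arrows. Suppose that parametrised discs $(\sigma,v)\mapsto(\xi_i(\sigma,v),v)$ converge in $C^1$ to $(\xi(\sigma),v)$. Solving the cross equation for $v$ shows that their images contain discs converging to $(\widehat F(\xi(\sigma)),v')$.

\smallskip
\noindent\emph{The transverse connection.} The local unstable manifold of $S_i$ converges to the product of an open subset of $\PP$ and a $v$-disc. Hence it meets $\{v=0\}\subset W^s(P)$. In case (b), follow it along the connection from $S$ to $R$. Since the germs are local diffeomorphisms, we obtain a disc of the same form at a vertex of $R$. Its limit is transverse to the limit of $W^s_{\mathrm{loc}}(R_i)$, because $\EE$ contains the unstable space of $\widehat F$. So $W^u(S_i)\cap W^s(R_i)\ne\emptyset$.

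\smallskip
\noindent\emph{The other connection in cases (a) and (b).} Following discs gives points $p_i\to t_1$ in $W^u(P)$ or $W^u(R_i)$, respectively. The germ of $t_1\to S$ is a local diffeomorphism of $\PP$, and $\PP$ is transverse to the stable manifold of $S$ for $\widehat F$. So the implicit function theorem gives points $p_i'\to t_1$ in $W^s(S_i)$.

Between two consecutive vertices, the orbits we have used stay close to the forward orbit of the first vertex, to $\cO(Z)$, and to the backward orbit of the second. Therefore a fixed small ball about $t_1$ is avoided by the periodic orbits, by the transverse connection, by the strict past of $p_i$, and by the strict future of $p_i'$. Compose $g_i$ with a map supported in this ball that takes $p_i$ to $p_i'$ and tends to the identity in $C^\infty$. This creates the cycle.

\smallskip
\noindent\emph{The other connection in case (c).} Let $\nu$ vary in a small ball of $\PP$. There is a unique small vector $\Delta_i(\nu)\in\EE$ such that the disc of $W^u(P)$, translated by $\Delta_i(\nu)$, meets $W^s_{\mathrm{loc}}(S_i)$. The continuous maps $\Delta_i$ converge uniformly to $Y(S(\nu))-\zeta(\nu)$, which has a nondegenerate zero. By degree theory, $\Delta_i$ has a zero for all large $i$.
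\end{proof}

\section{Local mechanisms. Proof of Theorem~\ref{t.B}}\label{s.local}

We shall use an elementary consequence of the singular value decomposition. If an invertible $2\times2$ matrix $N$ has distinct singular values, then for some $\alpha$ the eigenvalues of $R_\alpha N$ are real and have distinct moduli.

\begin{lem}\label{l.zero}
Suppose that $Kz(t)=0$ for some $t\in H$ and some admissible $K$. Then a perturbation of $f$ has a cycle of coindex one associated to $P$, contained in any given neighbourhood of the contour through $t$. The hypothesis holds at every $t\in H$ if $d_P=2$ and $e=1$.
\end{lem}

\begin{proof}
For the last assertion, choose $\beta$ such that $R_\beta z(t)\in\ker\Lambda$.

Make $t$ transverse. By Lemma~\ref{l.pert}, we can change the derivative of $(x,y)$ at $t$ so that $Y|_H$ is a local diffeomorphism at $t$ and
\[
N=K\circ dz\circ(dY)^{-1}|_\EE
\]
is invertible. If $\dim\EE=2$, we also make its singular values distinct. In that case $z(t)=0$, so $\alpha$ is still free, and we choose it so that the eigenvalues are real with distinct moduli.

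Take $\nu=Y(t)$ and multiply $K$ by a large constant. Then $t\to t$ is a source and there is an arrow $P\to t$. The derivative in Proposition~\ref{p.transfer}(c) is
\[
(I-DF)^{-1}-I=DF\,(I-DF)^{-1},
\]
which is invertible. We get a cycle of coindex $\dim\EE$ between $P$ and a saddle $S'$. This proves the lemma when $\dim\EE=1$.

If $\dim\EE=2$, the two weakest expanding multipliers of $S'$ are real and have distinct moduli. After restoring the generic conditions, the new cycle has $k=2$, $d_P=2$, and $e=1$. The case already proved applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
We can impose (G1)--(G3) keeping $d_P=2$, and keeping $e=1$ if $|\gamma_{k-1}|<|\gamma_k|$. If $e=1$, apply Lemma~\ref{l.zero}.

It remains to treat the case $k=e=2$. Here $Y=w\in\mathbb C$, $\EE=\mathbb C$, and $B$ multiplies $w$ by $\gamma_1$. By Lemma~\ref{l.pert}, we may assume that $z(t)\neq0\neq w(t)$ and that $w|_H$ is a local diffeomorphism at $t$. Put
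\[
N=\Lambda\circ dz\circ(dw)^{-1},\qquad\sigma=\Lambda z(t)/w(t)\in\mathbb C .
\]
We may also assume that the real linear maps $N$ and $\sigma-N$ are invertible and that $N$ has distinct singular values. Choose $\alpha_0$ such that $R_{\alpha_0}N$ has real eigenvalues with distinct moduli.

For $b\geqslant1$, define $c$ and $\alpha$ by $c\,\mathrm e^{i\alpha}\sigma=1-\gamma_1^b$. Take $K=cR_\alpha\Lambda$ and $\nu=\gamma_1^bw(t)$. Then there are arrows $t\to t$ and $P\to t$, the latter with $\zeta(\nu)=\gamma_1^{-b}\nu$.

The argument of $\gamma_1$ is an irrational multiple of $\pi$. So we can choose $b$ with $c$ large and $\alpha$ close to $\alpha_0$. Then $DF=cR_\alpha N$ is expanding and has real eigenvalues with distinct moduli. Moreover,
\[
(I-DF)^{-1}-\gamma_1^{-b}=-\gamma_1^{-b}\,cR_\alpha(\sigma-N)(I-DF)^{-1}
\]
is invertible. Proposition~\ref{p.transfer}(c) gives a cycle associated to $P$ with $k=2$, $d_P=2$, and $e=1$, and Lemma~\ref{l.zero} applies to it. The last assertion of the theorem follows from Theorem~\ref{t.LT}.
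\end{proof}

\section{Global mechanisms. Proof of Theorem~\ref{t.A}}\label{s.global}

\subsection{Escaping to infinity}

Our first lemma is a $C^r$ connecting lemma for the strong invariant manifolds.

\begin{lem}\label{l.escape}
Assume (P) and (Q). Suppose that $z$ and $w$ are bounded along a sequence in $H\cap\Theta$ that leaves every compact subset of $H$. Then a perturbation of $f$, supported away from the closure of $\cO(Z)$, has a heteroclinic point with $z=0$ or $w=0$.
\end{lem}

\begin{proof}
Rescale the charts so that $f$ is linear on the small disjoint boxes
\[
V_P=\{|x|,|v|\leqslant1\},\qquad V_Q=\{|y|,|\omega|\leqslant1\}.
\]
For a point $t$ of the sequence, let $n$ and $m$ be the least integers with $|A^nx(t)|\leqslant1$ and $|B^{-m}y(t)|\leqslant1$. Since $H$ is closed, $|x|+|y|\to\infty$ along the sequence. Thus $n^++m^+\to\infty$, where $n^+=\max\{n,0\}$.

Let $J_P$ and $J_Q$ be the numbers of points $f^j(t)$, $-m<j<n$, that lie in $V_P$ and $V_Q$. Then $J_P+J_Q\leqslant n^++m^+$.

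If $W^u(P)\cap\Theta=\{P\}$, then $\Theta\cap V_P\subset\{v=0\}$ when the box is small. Indeed, otherwise orbits of $\Theta$ would accumulate on a fundamental domain of $W^u(P)$. So $J_P=0$ in this case. Likewise, $J_Q=0$ if $W^s(Q)\cap\Theta=\{Q\}$. By (P) and (Q), there is therefore a constant $\vartheta<1$ with
\[
\gamma_P^{J_P}\leqslant|\lambda_1|^{-\vartheta J_P},\qquad\lambda_Q^{-J_Q}\leqslant|\gamma_1|^{\vartheta J_Q}.
\]
Now
\[
(n^+-\vartheta J_P)+(m^+-\vartheta J_Q)\geqslant(1-\vartheta)(n^++m^+)\to\infty.
\]
Passing to a subsequence, and replacing $f$ by $f^{-1}$ if necessary, we may assume that $n-\vartheta J_P\to\infty$. Since $z(t)$ is bounded, the point $p=f^{n+1}(t)$ satisfies
\begin{equation}\label{e.budget}
|z(p)|\,\gamma_P^{J_P}\longrightarrow0 .
\end{equation}

We may also assume that $p$ converges to a point $p_*\ne P$ of $\{v=0\}$, in the interior of $V_P$. Fix a ball $\mathcal B\subset V_P$ about $p_*$, of diameter less than $1/2$ and disjoint from the closure of $\cO(Z)$. Take it so small that an orbit visits it at most once during each stay in $V_P$.

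Let $p_1,\dots,p_l$ be the points of the strict past of $p$ that lie in $\mathcal B$, and put $v_i=v(p_i)$. Each $v_i$ is nonzero. If the orbit remains in $V_P$ for $j_i$ iterates starting at $p_i$, then $|v_i|\geqslant\gamma_P^{-j_i}$. These stays are disjoint, so
\begin{equation}\label{e.product}
\prod_{i=1}^l|v_i|\geqslant\gamma_P^{-J_P}.
\end{equation}

Fix a bump function $\chi$ supported in $\mathcal B$ and equal to $1$ near $p_*$, and define
\[
\varphi(x,v)=\Big(x-\chi(x,v)\prod_{i=1}^l\frac{\langle v_i-v,v_i\rangle}{|v_i|^2}\,\big(z(p),0\big),\ v\Big).
\]
This map fixes every $p_i$, and it sends $p$ to a point with $v=0$ and $z=0$.

The $i$th factor is $|v_i|^{-1}$ times an affine function that has gradient of norm one and is bounded by $1/2$ on $\mathcal B$. The derivatives of order at most $\rho$ of a product of $l$ such functions are bounded by $(l+1)^\rho2^{\rho-l}$, hence uniformly in $l$. By \eqref{e.budget} and \eqref{e.product}, $\varphi\to\mathrm{id}$ in $C^\infty$.

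For $\varphi\circ f$, the strict past of $\varphi(p)$ is the old past of $p$, and its future avoids $\mathcal B$. So $\varphi(p)$ is the required heteroclinic point.
\end{proof}

\subsection{Level curves}

In this subsection and the next, $\Gamma$ is a connected component of a regular level set of the map
\[
Y\bmod\EE\colon H\to\R^k/\EE,
\]
and consists of transverse points. We assume that $w$ is a nonzero constant on $\Gamma$. Then distinct points of $\Gamma$ lie on distinct orbits.

Suppose first that $d_P=1$, and fix $\alpha=0$. Then $\Gamma$ is a curve and $\tau\in(0,1)$. For a suitable generator $e_0$ of $\EE$ and $X=\pm z$, we have $Kz=cXe_0$ and $Y|_\Gamma=\mathrm{const}+he_0$, where $h$ is a real function. Identifying $\PP$ with $\R$, the arrows are given by
\[
h(t')=\nu+c\,\tau^aX(t),\qquad c>0,\quad\nu\in\R .
\]
The vertices are the points where $h'\ne0$. We impose one more generic condition.

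\smallskip
\noindent\textbf{(G4)} The critical points of $X$ and of $h$ on the level set are nondegenerate, and no point is critical for both. If $t\neq t'$ are each critical for one of these functions, then $X(t)\ne\tau^aX(t')$ for all $a\in\mathbb Z$.

\begin{lem}\label{l.curve}
Assume (G4), and suppose that $z\colon\Gamma\to\R$ is proper and does not vanish. Then a perturbation of $f$ has a cycle of coindex one.
\end{lem}

\begin{proof}
Choose the sign so that $X>0$. Then either $\Gamma$ is a circle, or it is a line and $X\to+\infty$ at both ends.

Call two vertices $t_0,t_1$ a \emph{good pair} if $X(t_0)=\tau^aX(t_1)$ for some $a$ and
\[
\big(h(t_0)-h(t_1)\big)\,|X'(t_0)|>X(t_0)\,|h'(t_0)| .
\]
Given a good pair, take $\nu=h(t_1)$ and $c=(h(t_0)-h(t_1))/X(t_0)>0$. There are arrows $P\to t_1\to t_0$ and $t_0\to t_0$. The last one has multiplier $cX'(t_0)/h'(t_0)$, so it is a source. Proposition~\ref{p.transfer}(a) then gives the conclusion.

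\smallskip
\noindent\emph{Case 1: $h$ attains its maximum, at $t_*$.} By (G4), $X'(t_*)\ne0$. Hence $X$ takes the value $X(t_*)$ at another point $t_1$. Again by (G4), $t_1$ is critical for neither function, so $h(t_1)<h(t_*)$. Take $t_0\ne t_*$ close to $t_*$, and move $t_1$ so that $X(t_1)=X(t_0)$. Since $h'(t_0)$ is small and nonzero, this is a good pair.

\smallskip
In the remaining cases $\Gamma$ is a line. Fix a compact arc $J\subset\Gamma$ with $\max_JX>\tau^{-1}\min_JX$, and put $h_J=\max_Jh$. The open set $\Omega=\{h>h_J\}$ is nonempty.

\smallskip
\noindent\emph{Case 2: $(h-h_J)|X'|>X|h'|$ somewhere in $\Omega$.} Then this holds on an interval where $X'\neq0$. Every $t_0$ in that interval has a partner $t_1\in J$ with $X(t_0)\in\tau^{\mathbb Z}X(t_1)$. For all but countably many $t_0$, both points are vertices, and they form a good pair.

\smallskip
\noindent\emph{Case 3: $(h-h_J)|X'|\leqslant X|h'|$ on $\Omega$.} By (G4), $h'$ does not vanish on $\Omega$. So a component of $\Omega$ is a half-line $\Gamma_+$, along which $h$ increases. On it, $|(\log X)'|\leqslant|(\log(h-h_J))'|$. As $X\to\infty$, we get $h\to\infty$ along $\Gamma_+$.

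Let $R$ be a minimum point of $X$, and let $t^+$ be a point with $\tau X(t^+)=X(R)$. By (G4), both are vertices and $X'(t^+)\ne0$. For large $c$, take $\nu=h(R)-cX(R)$. Then $R\to R$ is a closed path with multiplier $0$, and there is an arrow $t^+\to R$ of shift $1$.

The arrows $t\to t''$ of shift $1$, with $t$ and $t''$ near $t^+$, are given by
\[
\tau X(t)=X(R)+\big(h(t'')-h(R)\big)/c .
\]
For large $c$, the map $t''\mapsto t$ is a contraction of a fixed interval about $t^+$ into itself, with nonzero derivative. Its fixed point $S(c)$ is a source, depends continuously on $c$, and tends to $t^+$ as $c\to\infty$. The iterates of $t^+$ under this contraction, followed by the arrow $t^+\to R$, form a connection from $S(c)$ to $R$. Its germs are local diffeomorphisms.

For $t_1$ far along $\Gamma_+$, put
\[
c(t_1)=\frac{h(t_1)-h(R)}{(\tau^{-1}-1)X(R)} .
\]
For this value of $c$ there is an arrow $R\to t_1$ of shift $-1$. As $t_1$ runs along $\Gamma_+$, both $c(t_1)$ and the continuous function $X(t_1)/X(S(c(t_1)))$ tend to infinity. So the latter equals $\tau^{-a}$ for some integer $a$, at points $t_1$ arbitrarily far along $\Gamma_+$. For such a point there is an arrow $t_1\to S(c(t_1))$ of shift $a+1$. Proposition~\ref{p.transfer}(b) applies with $j=0$.
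\end{proof}

\subsection{Level surfaces}

We now suppose that $d_P=e=2$, so that $\Gamma$ is a surface. We need a lemma on noninvertible planar maps.

\begin{lem}\label{l.planar}
Let $F$ be a $C^\infty$ planar map with a repelling fixed point $S$ whose multipliers are nonreal. Suppose that some point $\zeta_0\ne S$ of the local unstable manifold of $S$ satisfies $F^N(\zeta_0)=S$ and $\mathrm{rank}\,DF^N(\zeta_0)=1$. Then a perturbation of $F$ has a periodic saddle $R$ with a point in the local unstable manifold of $S$, and such that some point of $W^u(R)$ is mapped to $S$.
\end{lem}

\begin{proof}
Linearise $F$ near $S=0$ as $\zeta\mapsto\kappa\zeta$, with $\kappa\in\mathbb C$, on a small disc. Replace $\zeta_0$ by a backward iterate in that disc. Let $G$ be the iterate of $F$ taking a neighbourhood of $\zeta_0$ to a neighbourhood of $0$. Write $DG(\zeta_0)=e_0\,\ell$, where $e_0$ is a unit vector and $\ell$ is a nonzero covector.

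We perturb $F$ in the disc, and near the points of the orbit of $\zeta_0$ that lie outside it. In this way we can first ensure that $\ell(\zeta_0)\ne0$. We can then replace $\kappa$ by $\kappa\mathrm e^{i\theta}$ on a smaller disc containing $\zeta_0$, and $G$ by $G+\mu$, for any small $\theta$ and $\mu$.

For large $m$, choose $\theta_m\to0$ with $(\kappa\mathrm e^{i\theta_m})^me_0\in\R_+\zeta_0$. Fix a small $\sigma_0>0$. For $|\sigma|\leqslant\sigma_0$, use the multiplier $\kappa_\sigma=\kappa\mathrm e^{i(\theta_m+\sigma/m)}$ and the translation $\mu=\kappa_\sigma^{-m}\zeta_0$. The return map $T=\kappa_\sigma^m(G+\mu)$ fixes $\zeta_0$.

Put $e_\sigma=\mathrm e^{i\sigma}\zeta_0/|\zeta_0|$. Then $\ell(e_\sigma)$ is bounded away from zero. Fix a large constant $C$. On the disc of radius $C|\kappa|^{-m}$ about $\zeta_0$ we have
\[
DT=|\kappa|^m\big(e_\sigma\,\ell+o(1)\big),\qquad m\to\infty .
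\]
Thus $\zeta_0$ is a point of a periodic saddle $R$, and cones about $e_\sigma$ of aperture tending to zero are invariant and expanded. Hence $W^u(R)$ contains an arc that crosses this disc, is tangent to these cones, and depends continuously on $\sigma$.

The image of this arc under $|\kappa|^m(G+\mu)$ converges, uniformly in $\sigma$, to the segment
\[
\big\{\big(|\zeta_0|\mathrm e^{-i\sigma}+\rho\,\ell(e_\sigma)\big)e_0\colon\ \rho\in[-C,C]\big\}.
\]
As $\sigma$ goes from $-\sigma_0$ to $\sigma_0$, this segment sweeps across the origin. So, for large $m$, there is a value of $\sigma$ for which $G+\mu$ maps a point of the arc to $0$.
\end{proof}

\begin{lem}\label{l.surface}
If $z\colon\Gamma\to\R^2$ has a critical point, then a perturbation of $f$ has a cycle of coindex one.
\end{lem}

\begin{proof}
Let $t_*$ be the critical point. Using Lemma~\ref{l.pert}, we make $Y|_H$ a local diffeomorphism at $t_*$ and make $t_*$ a fold of $z|_\Gamma$, without changing $Y\bmod\EE$. In suitable affine coordinates $(\xi,\eta)$ on $\PP=Y(t_*)+\EE$, centred at $Y(t_*)$, we then have
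\[
z=z(t_*)+\xi e_1+\eta^2e_2+O(\xi^2+|\xi\eta|+|\eta|^3),
\]
where $e_1$ and $e_2$ are independent.

\smallskip
\noindent\emph{Rescaling.} Choose $K=cR_\alpha\Lambda$ with $Ke_1=c(0,\kappa_1)$. Then $Ke_2=c(\kappa_2,\kappa_3)$ and $\kappa_1\kappa_2\ne0$. Put
\[
\sigma_2=(c^2\kappa_1\kappa_2)^{-1},\qquad\sigma_1=\sigma_2/(c\kappa_1),
\]
and choose $\nu$ so that $\nu+Kz(t_*)=(\sigma_1\varrho,0)$, where $\varrho$ is a parameter. Divide $\xi$ by $\sigma_1$ and $\eta$ by $\sigma_2$. As $c\to\infty$, the map $F=\nu+Kz$ converges in $C^\infty$ on compact sets to
\[
F_\varrho(\xi,\eta)=(\psi(\eta),\xi),\qquad\text{where }\psi(\eta)=\varrho+\eta^2 .
\]
Note that $F_\varrho^2=\psi\times\psi$.

\smallskip
\noindent\emph{A critical homoclinic orbit.} For $\varrho\in[-2,-1]$, the point $\xi_*=(1-\sqrt{1-4\varrho})/2<-1/2$ is fixed by $\psi$. The fixed point $(\xi_*,\xi_*)$ of $F_\varrho$ has multipliers $\pm\sqrt{2\xi_*}$, which are nonreal and expanding.

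The analytic function $\psi^2(0)+\xi_*$ of $\varrho$ is negative at $-1$ and positive at $-2$. So it changes sign at some $\varrho_0\in(-2,-1)$. The function $\psi^3(0)-\xi_*=\psi^2(0)^2-\xi_*^2$ then changes sign at $\varrho_0$ too.

For $\varrho=\varrho_0$, the decreasing inverse branch $\xi\mapsto-\sqrt{\xi-\varrho}$ maps $(\varrho,0]$ into $[-\sqrt{-\varrho},0)\subset(\varrho,0)$. The iterates of $0$ under this branch therefore converge to an orbit of period at most two in $[\varrho,0]$. The two points of period two have product $\varrho+1<0$, so one of them is positive. Hence the limit is $\xi_*$. It follows that $(\xi_*,0)$ has a backward orbit that converges to $(\xi_*,\xi_*)$ and avoids the critical line $\{\eta=0\}$. Also, $F_\varrho^6(\xi_*,0)=(\xi_*,\xi_*)$, and $DF^6_\varrho$ has rank one at $(\xi_*,0)$.

This configuration persists. For large $c$, the critical set of $F$ near $(\xi_*,0)$ is a graph close to $\{\eta=0\}$. Its points have backward orbits converging to the continuation $S$ of the fixed point, through local diffeomorphisms. The condition that $F^6$ maps a point of this graph to $S$ is a small perturbation of the system
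\[
\psi^3(\xi)-\xi_*=0,\qquad\psi^3(0)-\xi_*=0
\]
in the unknowns $(\xi,\varrho)$. The first function changes sign across $\xi=\xi_*$, and the second across $\varrho=\varrho_0$. By the Poincar\'e--Miranda theorem, the perturbed system has a nearby solution. At it, $DF^6$ has rank exactly one. So we can fix $c$ and $\nu$ for which $F$ satisfies the hypotheses of Lemma~\ref{l.planar}.

\smallskip
\noindent\emph{Conclusion.} Since $K\colon\R^2\to\EE$ is invertible, the perturbation of $F$ given by Lemma~\ref{l.planar} amounts to a small change of $z$ near $t_*$. Lemma~\ref{l.pert} realises it. We obtain a source $S$, a closed path $R$ of index one, and both connections required in Proposition~\ref{p.transfer}(b). The last vertex $t_1$ before $S$ occurs nowhere else, because all arrows here are given by the single map $F$ and $F(t_1)=S$. The resulting cycle has $u$-indices $u+1$ and $u+2$.
\end{proof}

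\subsection{Proof of Theorem~\ref{t.A}}

By Theorem~\ref{t.LT}, it suffices to create a cycle of coindex one when $k\geqslant2$.

Fix a compact isolating neighbourhood of $\Theta$, and let $\Theta_g$ be the maximal invariant set of $g$ in it. This set is upper semicontinuous in $g$, so (P) and (Q) are open conditions. We may therefore impose (G1)--(G3), keeping a transverse point $t\in H\cap\Theta$. Note that $H\cap\Theta$ is closed in $H$. It is also open in $H$, since nearby points of $H$ have uniformly close orbits.

If Theorem~\ref{t.B} applies to $f$ or to $f^{-1}$, we are done. Otherwise $d_P\leqslant e$, and $d_Q=1$ if $k=2$. The first fact gives $\dim\EE=d_P$. The second, together with the disjointness of the blocks of $B$, gives $d_Q\leqslant k-e$. By \eqref{e.YK}, the first $k-e$ components of $Y$ are those of $y$. Hence $w$ is constant on the level sets of $Y\bmod\EE$.

By Lemma~\ref{l.pert}, we may assume that $w(t)\neq0$ and that $Y|_H$ is a local diffeomorphism at $t$. Fix the level value $Y(t)\bmod\EE$. Consider the Baire space of $C^\infty$ diffeomorphisms near $f$ that coincide with $f$ on a small closed neighbourhood of the closure of $\cO(Z)$. All of them have the same linear maps $Y$ and $\Lambda$, and each of their heteroclinic orbits from $Q$ to $P$ leaves that neighbourhood. Consider the following properties:
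\begin{itemize}
\item all points of $H$ are transverse;
\item the fixed level value is regular;
\item (G4) holds, if $d_P=1$.
\end{itemize}
On each bounded part of $H$, these properties are open and dense. This follows from the Kupka--Smale argument and Lemma~\ref{l.pert}. So we may assume that they all hold, and that the level set has a point close to the original $t$. Let $\Gamma$ be its component through that point. Then $\Gamma$ is closed in $H$ and contained in $\Theta$.

There are four possibilities.
\begin{enumerate}
\item The function $z$ vanishes somewhere on $\Gamma$. Apply Lemma~\ref{l.zero}.
\item The map $z\colon\Gamma\to\R^{d_P}$ is not proper. Since $w$ is constant on $\Gamma$, Lemma~\ref{l.escape} gives a heteroclinic point with $z=0$ or $w=0$. Apply Lemma~\ref{l.zero} to the perturbed diffeomorphism or to its inverse.
\item The map $z|_\Gamma$ is proper and nowhere zero, and $d_P=1$. Apply Lemma~\ref{l.curve}.
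\item The map $z|_\Gamma$ is proper and nowhere zero, and $d_P=2$. Then it has a critical point, since otherwise its image would be open and closed in $\R^2$ while omitting $0$. Apply Lemma~\ref{l.surface}.
\end{enumerate}
In each case we get a cycle of coindex one. \qed

\section{The local obstruction. Proof of Theorem~\ref{t.C}}\label{s.obstruction}

No linearisation is used in this section.

\subsection{Passages and cones}

For $g$ near $f$, take charts at $P_g$ and $Q_g$, depending continuously on $g$, in which the derivative at the saddle is block diagonal. Call the blocks $D_0,\dots,D_{k+1}$; they correspond to $E_0,\dots,E_{k+1}$. Use a norm $\|\bv\|=\max_j\|\bv_j\|$ that is adapted to the domination and to the hyperbolicity of each saddle. We write $|D_j|$ for the norm of $D_j$ if $j\leqslant k$, and for its conorm if $j=k+1$.

Fix boxes $V_P$ and $V_Q$ of small size $\delta$, with no point of $\cC$ on their boundaries. Let $t^-$ be the last point of $\cO(t)$ in $V_Q$, and $t^+$ the first one in $V_P$. Let $U$ be the union of the boxes and of balls of radius $\eta$ about the remaining points of $\cC$. We choose $\delta$ first, then $\eta$, and then $\mathscr U$. The constants $C$ may depend on $\delta$, but not on $\eta$ or $g$. Let $\Lambda_g$ be the maximal invariant set of $g$ in $U$.

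An orbit in $\Lambda_g$ leaves $V_Q$ only near $t^-$, and then enters $V_P$ near $t^+$. It leaves $V_P$ only along $\cO(Z)$. A \emph{passage of type $(n,m)$} consists of a complete stay of $n$ iterates in $V_P$, the transition along $\cO(Z)$, and a complete stay of $m$ iterates in $V_Q$. We allow $n=\infty$ and $m=\infty$. Both numbers are as large as we wish if $\eta$ and $\mathscr U$ are small. Put
\[
\sigma_j(n,m)=|D_j(P_g)|^n\,|D_j(Q_g)|^m .
\]

While two orbits travel together, their difference in the charts is called a \emph{chord}. Chords, like tangent vectors, evolve by linear maps. In a box, these maps differ from the derivative at the saddle by at most a constant times the distance of the orbits to the saddle. The sum of these errors over a stay is $O(\delta)$. This is the only place where the $C^2$ topology is used. Along the two transitions, the linear maps are close to the derivatives of the transitions of $f$.

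Define the cones
\[
\cK_j^+=\{\bv\colon\|\bv\|=\|\bv_i\|\text{ for some }i\geqslant j\},\qquad
\cK_j^-=\{\bv\colon\|\bv\|=\|\bv_i\|\text{ for some }i\leqslant j\}.
\]
The cones $\cK_j^+$ are forward invariant and the cones $\cK^-_j$ are backward invariant. In the boxes this follows from the choice of the norm. For the transitions it follows from hypothesis (1), since they are long when $\delta$ is small.

Consider a step in a box with error of norm $\varepsilon$. It multiplies the norm of a vector of $\cK_j^+$, $j\geqslant1$, by at least $|D_j|-\varepsilon$. It multiplies the norm of a vector with image in $\cK_j^-$, $j\leqslant k$, by at most $|D_j|+\varepsilon$. The errors are summable. So, over $n$ iterates in $V_P$, then $m$ iterates in $V_Q$, and the adjacent transitions,
\begin{equation}\label{e.growth}
\begin{aligned}
\|\bv^{\mathrm{out}}\|&\geqslant C^{-1}\sigma_j(n,m)\,\|\bv^{\mathrm{in}}\|&&\text{if }\bv^{\mathrm{in}}\in\cK_j^+,\\
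\|\bv^{\mathrm{out}}\|&\leqslant C\,\sigma_j(n,m)\,\|\bv^{\mathrm{in}}\|&&\text{if }\bv^{\mathrm{out}}\in\cK_j^- .
\end{aligned}
\end{equation}

\begin{lem}\label{l.types}
Suppose that passages of types $(n,m)$ and $(n',m')$ occur in $\Lambda_g$, with $n<n'$. Then $m=m'<\infty$ and $\sigma_k(n,m)\leqslant C\eta$. The symmetric statement holds for $g^{-1}$.
\end{lem}

\begin{proof}
Synchronise the two orbits at the transition along $\cO(Z)$. When the first orbit enters $V_P$, it is near $t^+$. At that time the second orbit is near $f^j(t^+)$, where $j=n'-n\geqslant1$, or near $P$ if $j=\infty$. This closeness is uniform in $j$, because the second orbit still has a long stay ahead.

By hypothesis (2), the orbit of $t$ tends to $P$ tangentially to $E_k$, with ratio $\lambda_1$. So, for small $\delta$, the chord at this time is almost parallel to $E_k(P)$ and has norm at least $C^{-1}$. It therefore stays in $\cK_k^+$ as long as the orbits travel together.

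If $m=m'=\infty$, the chord grows without bound inside $V_Q$, which is impossible. If $m\ne m'$, consider the last moment at which both orbits are in $V_Q$. The previous description, applied to $g^{-1}$, shows that the chord is then almost parallel to $E_1(Q)$. Since $k\geqslant2$, it is not in $\cK_k^+$, a contradiction.

Thus $m=m'<\infty$. Both orbits then leave $V_Q$ within distance $C\eta$ of each other, and \eqref{e.growth} gives $\sigma_k(n,m)\leqslant C\eta$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{l.types}, any two types that occur in $\Lambda_g$ share a coordinate. Hence all types have the same $m$, or all have the same $n$.

\smallskip
\noindent\emph{At least two types.} Reversing time if necessary, we may assume that all types have the same $m$. This $m$ is finite. Applying the lemma to the least value of $n$, we get $\sigma_k\leqslant C\eta$ for all types.

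Consider a periodic orbit in $\Lambda_g$ other than $P_g$ and $Q_g$. By \eqref{e.growth}, vectors in $\cK_k^-$ grow along its backward iterates, and vectors in $\cK_{k+1}^+$ grow along its forward iterates. These cones contain subspaces of dimensions $s+k$ and $u$. So, if the orbit is hyperbolic, its $u$-index is $u$.

Thus every basic set in $\Lambda_g$ other than $\{Q_g\}$ has $u$-index $u$. Since $m<\infty$, no other orbit of $\Lambda_g$ converges to $Q_g$. So there is no heterodimensional cycle in $U$.

\smallskip
\noindent\emph{No type, or a single type with an infinite entry.} In this case the only periodic orbits in $\Lambda_g$ are $P_g$ and $Q_g$, and the conclusion holds.

\smallskip
\noindent\emph{A single finite type $(n,m)$.} No orbit of $\Lambda_g$ leaves $P_g$ or converges to $Q_g$, apart from these points themselves. So any cycle in $U$ consists of orbits that make infinitely many passages in both time directions. Let $\Sigma$ be the set of their entry points into $V_P$, and let $T\colon\Sigma\to\Sigma$ be the return map.

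The ratios $\sigma_{j+1}/\sigma_j$, as well as $\sigma_0^{-1}$ and $\sigma_{k+1}$, are exponentially large in $n+m$. Hence there is $j\in\{1,\dots,k\}$ with
\[
\sigma_{j-1}<(2C)^{-1},\qquad\sigma_{j+1}>2C .
\]
Two distinct points of $\Sigma$ travel together forever, so their chord $\bv$ stays bounded. By \eqref{e.growth}, it never lies in $\cK^+_{j+1}\cup\cK^-_{j-1}$. Thus $\|\bv\|=|\bv_j|$ at all times.

It follows that each step multiplies $\bv_j$ by a number whose sign depends only on the step. For the transitions, one sees this by comparing the charts with the invariant splitting at their endpoints. Therefore the $j$th coordinate is injective on $\Sigma$, and $T^2$ preserves the order that it defines.

All periodic points of $T$ are then fixed by $T^2$, so the basic sets are periodic orbits. A heteroclinic orbit of $T^2$ is monotone and joins two consecutive fixed points. All orbits between these two points move in the same direction. A cycle would give a closed chain of such connections, which would have to cross some gap in both directions. So there is no cycle in $U$.

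\smallskip
This proves the first assertion of Theorem~\ref{t.C}. The second follows, because a cycle between $P_g$ and $Q_g$ has coindex $k$ and, by the Kupka--Smale theorem, is not robust. \qed

\begin{remark}\label{r.indices}
For all large $n$ and $m$, there is an orbit segment that starts near $Z$, makes $m$ iterates near $Q$, follows $\cO(t)$, makes $n$ iterates near $P$, and ends near $Z$. A small translation near $Z$ closes it. When the numbers $\sigma_j(n,m)$ are far from $1$, estimate \eqref{e.growth} shows that the resulting saddle has $u$-index
\[
u+\#\{1\leqslant j\leqslant k\colon\sigma_j(n,m)>1\}.
\]
Varying $n/m$, we get every index from $u$ to $u+k$. So the obstruction in Theorem~\ref{t.C} is not a lack of central dimensions. It comes from Lemma~\ref{l.types}, which restricts the passages that can coexist.
\end{remark}

\end{document}
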